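\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\calB}{\mathcal{B}}
\newcommand{\calJ}{\mathcal{J}}
\newcommand{\e}{\varepsilon}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\lexmin}{lexmin}

\title{Optimal Tverberg Partitions for Unions of Convex Sets\\ by Random Coloring}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $f_r(d,s)$ be the least $n$ such that any $n$ points in $\R^d$ can be split into $r$ parts with the following property: however each part is covered by a union of $s$ convex sets, the $r$ unions have a common point. B\'ar\'any and Kalai [\emph{Bull. AMS}, 2022] asked how this function grows. In the range $r>d$, the best bounds in terms of $s$ have been $\Omega(s^d)$ and $O(s^{d+1}\log s)$, due to Ge, Shu and Xu [2026], who left the gap open.

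We close this gap. For all fixed $r\geq d\geq 2$ we prove that $f_r(d,s)=\Theta(s^d)$, and that a uniformly random partition attains the bound.

We also determine the dependence on the number of parts. For fixed $d$ and all $r\geq d$ and $s\geq2$, the function $f_r(d,s)$ is within a factor $O(\log (rs))$ of $r^{d+1}s^d$. Thus a second convex set per part raises the linear bound of Tverberg's theorem to $r^{d+1+o(1)}$.

Our starting point is the random partition argument of Sober\'on, which drives the recent centerpoint algorithm of Dutta and Pisula [SODA 2026]. We give two ways to shrink its union bound. One of them rests on a separation lemma: any $m$ polytopes in $\R^d$ can be enlarged to polytopes with $O(m^{d-1})$ facets each, without creating a new intersection.
\end{abstract}

\section{Introduction}
\label{sec:intro}

Tverberg's theorem~\cite{Tve} says that any $(r-1)(d+1)+1$ points in $\R^d$ can be colored with $r$ colors so that the convex hulls of the color classes share a point. Equivalently, any $r$ convex sets covering the respective classes share a point. We study what happens when each class may be covered by several convex sets.

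A set is \emph{$s$-convex} if it is a union of at most $s$ convex sets. Fix integers $r\geq2$ and $s_1\geq\dots\geq s_r\geq1$. A coloring $\chi:P\to[r]$ of a finite set $P\subset\R^d$ is \emph{good} if $U_1\cap\dots\cap U_r\neq\emptyset$ whenever each $U_i$ is an $s_i$-convex set containing $\chi^{-1}(i)$. Otherwise it is \emph{bad}. Let $f_r(d;s_1,\dots,s_r)$ be the least $n$ such that every $n$-point set in $\R^d$ has a good coloring. We write $f_r(d,s)$ when all the $s_i$ equal $s$.

The case of two parts is a question of Kalai, and the problem of estimating $f_r$ appears in the survey of B\'ar\'any and Kalai~\cite{BK}. The usual proofs of Tverberg's theorem do not apply, since a color class has no smallest $s$-convex superset and $s$-convex sets have no finite Helly number.

\paragraph*{Previous Results}
The first bounds came from Ramsey's theorem~\cite{BK}. Alon and Smorodinsky~\cite{AS} obtained bounds polynomial in $s$. For fixed $r$ and $d$, their result is $f_r(d,s)=O(s^r\log s)$.

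The closest work to ours is that of Ge, Shu and Xu~\cite{GSX}, to which we also refer for the earlier lower bounds. They showed that $s^r\log s$ is the correct order when $d\geq r+2$, and that the logarithm can be removed for two parts in the plane. For $r>d$ they proved an upper bound of order $s^{d+1}\log s$ and a lower bound $s^d$, and pointed to this as a remaining gap. In any given dimension, therefore, the exponent of $s$ was unknown for all but finitely many $r$. Table~\ref{tab} collects these bounds.

\begin{table}[h]
\caption{Bounds on $f_r(d,s)$ for fixed $d\geq 2$. The number $r$ is also fixed, except in the last row.}
\label{tab}
\centering
\small
\begin{tabular}{|l|l|l|l|}
\hline
\textbf{Source} & \textbf{Range} & \textbf{Lower bound} & \textbf{Upper bound}\\ \hline
Alon \& Smorodinsky & all $r$ & & $O(s^r\log s)$\\ \hline
Ge, Shu \& Xu & $r\leq d-2$ & $\Omega(s^r\log s)$ & \\ \hline
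Ge, Shu \& Xu & $r=d=2$ & & $O(s^2)$\\ \hline
Ge, Shu \& Xu & $r>d$ & $\Omega(s^d)$ & $O(s^{d+1}\log s)$\\ \hline
\textbf{This paper} & $r\geq d$ & & $O(s^d)$\\ \hline
\textbf{This paper} & $r\geq d$, $s\geq2$ & $\Omega(r^{d+1}s^d/\log(rs))$ & $O(r^{d+1}s^d\log(rs))$\\ \hline
\end{tabular}
\end{table}

\paragraph*{The Random Partition Argument}
Dutta and Pisula~\cite[Lemma 3]{DP} build their centerpoint algorithm on the fact that a random $r$-coloring of $\Omega(r^2d\log r)$ points is very likely a Tverberg partition. The argument goes back to Sober\'on~\cite{Sob}. After Sarkaria's lift~\cite{Sar}, a coloring that fails is certified by a halfspace. In the original space, such a certificate is a tuple of affine functions $h_1,\dots,h_r$ with sum zero, where $h_i$ is positive on the $i$-th class. A fixed certificate forbids some color at every point, so it fits a random coloring of $n$ points with probability at most $(1-1/r)^n$. There are only $n^{O(rd)}$ essentially different certificates, and a union bound completes the proof.

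The counting argument of Alon and Smorodinsky has the same form. For unions of convex sets, the obvious certificate has one tuple of affine functions for each way of choosing a convex set of every color. This gives $s^r$ tuples, or $O(s^{d+1})$ after an application of Helly's theorem. Specifying each tuple costs a further factor of $\log n$.

\subsection{Our Contribution}

We show that random colorings do better than this count suggests, and are in fact optimal. Throughout, $m:=s_1+\dots+s_r$.

\begin{theorem}
\label{thm:main}
For all $r\geq d\geq2$ and $s\geq1$,
\[ s^d< f_r(d,s)\leq 9r\ln r\cdot(2er^2)^d\, s^d. \]
In particular, $f_r(d,s)=\Theta(s^d)$ for fixed $r\geq d\geq 2$.
\end{theorem}

The new part is the upper bound. Lower bounds of order $s^d$ are in~\cite{GSX}. We include a short proof, both to be self-contained and because we also use it for unequal $s_i$.

\paragraph*{Many Parts}
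The constant in Theorem~\ref{thm:main} has a superfluous power of $r$. A second argument removes this power at the price of one logarithm, and a new construction shows that the resulting exponent is correct.

\begin{theorem}
\label{thm:many}
For every $d\geq2$ there are constants $c_d,C_d>0$ such that for all $r\geq d$ and $s\geq2$,
\[ c_d\,\frac{r^{d+1}s^d}{\min\{r,\log(rs)\}}\ \leq\ f_r(d,s)\ \leq\ C_d\,r^{d+1}s^d\log(rs). \]
\end{theorem}

\paragraph*{Unequal Numbers of Convex Sets}
The second argument also handles arbitrary $s_1,\dots,s_r$. Up to a logarithm, only the $d$ largest of them matter.

\begin{theorem}
\label{thm:mixed}
Let $r,d\geq2$ and $s_1\geq\dots\geq s_r\geq 1$. Put $S:=s_1s_2\cdots s_k$, where $k=\min\{r,d\}$. Then
\[ S<f_r(d;s_1,\dots,s_r)\leq C_{r,d}\,S\log(2S), \]
where $C_{r,d}$ depends only on $r$ and $d$.
\end{theorem}

Together with~\cite{AS,GSX}, Theorem~\ref{thm:main} gives the exact order of $f_r(d,s)$ in $s$ for all $r,d\geq2$ with $r\neq d-1$. We do not decide whether the logarithm is needed when $r=d-1$. We also leave open the logarithmic gaps in Theorems~\ref{thm:many} and~\ref{thm:mixed}.

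\paragraph*{Overview of Our Proofs}
For Theorem~\ref{thm:main} we do not enumerate certificates at all. We sample $2dr$ bad colorings, each with a cover showing that it is bad. Each point $p\in P$ is then moved to the lexicographically smallest point $y(p)$ common to the sampled convex sets that cover it. By Helly's theorem, $y(p)$ takes only $O(s^d)$ values. By Clarkson's sampling lemma~\cite{Cla,GW}, the convex set that covers $p$ in a further bad coloring usually contains $y(p)$. Hence a typical bad coloring nearly omits some color on each fiber of $y$. The union bound now has to name only one color per fiber, which costs no logarithm of $n$.

For Theorem~\ref{thm:many} we do enumerate certificates, after shortening them. We inflate each convex set until any further growth would create a forbidden intersection. The result is a polyhedron, and each of its facets is blocked by at most $d$ other sets. We show that $d-1$ of these sets and one extra bit already determine the facet. The matching lower bound uses a slightly curved grid whose diagonal layers are in convex position.

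\paragraph*{Outline of the paper}
Section~\ref{sec:backgd} fixes notation and recalls two standard lemmas. Theorem~\ref{thm:main} is proved in Section~\ref{sec:main}. Theorems~\ref{thm:many} and~\ref{thm:mixed} are proved in Section~\ref{sec:many}, using a separation lemma that is established in Section~\ref{sec:sep}. Section~\ref{sec:appln} has three applications, and the Appendix contains the construction for the lower bound in Theorem~\ref{thm:main}.

\section{Background}
\label{sec:backgd}

A \emph{polytope} is the convex hull of a finite set. It may be empty or lower-dimensional. For sets $K_j\subset \R^d$ and an index set $J$, we write $K_J:=\bigcap_{j\in J}K_j$, with $K_\emptyset=\R^d$. We use Helly's theorem for finite families of arbitrary convex sets. We also use the fact that open halfspaces cut at most $(n+1)^{d+1}$ different subsets out of $n$ points in $\R^d$. See~\cite{Mat} for both.

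\subsection{Witnesses}

A \emph{witness} on $P$ is a family of $m$ \emph{pieces} $C_{ij}$, where $i\in[r]$ and $j\in[s_i]$, with two properties. Each piece is the convex hull of a subset of $P$, and the unions $U_i:=\bigcup_jC_{ij}$ have no common point. We say that $C_{ij}$ has \emph{color} $i$. The witness \emph{covers} a coloring $\chi$ if $p\in U_{\chi(p)}$ for every $p\in P$.

A convex set $C$ in a cover can always be replaced by $\conv(C\cap P)$. So a coloring is bad exactly when some witness covers it.

A good coloring stays good when more colored points are added. Hence, if all colorings of $P$ are bad, then $f_r(d;s_1,\dots,s_r)>|P|$. The same conclusion holds when $P$ is a multiset whose copies are colored separately. Indeed, for each of the finitely many colorings, fix a witness and an assignment of the points to its pieces. Compact sets with empty intersection keep this property under small perturbations, so the same assignments work after the copies are moved slightly apart.

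\subsection{Lexicographic Minima and the Sampling Lemma}

A nonempty compact set $K\subset\R^d$ has a lexicographically smallest point, denoted $\lexmin K$. The next lemma is familiar from the proof of the fractional Helly theorem~\cite[Section 8.1]{Mat}.

\begin{lemma}
\label{l:basis}
Let $K_1,\dots,K_t\subset\R^d$, with $t\geq d$, be compact convex sets with a common point. Then $\lexmin K_{[t]}=\lexmin K_I$ for some $I\subset[t]$ of size $d$.
\end{lemma}

\begin{proof}
Let $L$ be the convex set of all points lexicographically smaller than $\lexmin K_{[t]}$. The sets $L,K_1,\dots,K_t$ have no common point. By Helly's theorem, some $d+1$ of them have no common point, and $L$ must be one of these. The other $d$ give $I$.
\end{proof}

The following is a special case of the sampling lemma of Clarkson~\cite{Cla} and G\"artner and Welzl~\cite{GW}.

\begin{lemma}
\label{l:sampling}
Let $K_0,\dots,K_t\subset\R^d$, with $t\geq d$, be independent samples from a distribution on finitely many compact convex sets, all containing a point $p$. Then $\lexmin K_{[t]}\notin K_0$ with probability at most $d/(t+1)$.
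\end{lemma}

\begin{proof}
Call an index $j\in\{0,\dots,t\}$ \emph{violating} if $K_j$ misses the lexicographic minimum of the intersection of the other $t$ sets. Apply Lemma~\ref{l:basis} to all $t+1$ sets to get $I$. Omitting a set with index outside $I$ does not change the minimum, so every violating index is in $I$. Thus at most $d$ indices are violating, and by symmetry each index is equally likely to be violating.
\end{proof}

\section{Main Result}
\label{sec:main}

Theorem~\ref{thm:main} follows from the next two statements.

\begin{theorem}[Random colorings]
\label{thm:random}
Let $P\subset\R^d$ have $n$ points. A uniformly random coloring $\chi:P\to[r]$ is bad with probability at most
\[ \exp\Bigl(-\frac{n}{8r}+(2erm)^d\ln r\Bigr). \]
\end{theorem}

\begin{proposition}
\label{p:product}
If $2\leq k\leq\min\{r,d\}$, then $f_r(d;s_1,\dots,s_r)>s_1s_2\cdots s_k$.
\end{proposition}

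\begin{proof}[Proof of Theorem~\ref{thm:main}]
The probability in Theorem~\ref{thm:random} is less than $1$ once $n>8r\ln r\cdot(2erm)^d$. Substituting $m=rs$ gives the upper bound. The lower bound is Proposition~\ref{p:product} with $k=d$.
\end{proof}

Proposition~\ref{p:product} is proved in the Appendix.

\subsection{Analysis of a Random Coloring}

\begin{proof}[Proof of Theorem~\ref{thm:random}]
Let $\calB$ be the set of bad colorings and let $\beta:=|\calB|/r^n$. We may assume $\beta>0$. For each $\chi\in\calB$, fix a witness $W_\chi$ that covers $\chi$. For each $p\in P$, also fix a piece $K(\chi,p)$ of $W_\chi$ that has color $\chi(p)$ and contains $p$.

Put $t:=2dr$, and draw $\chi_0,\chi_1,\dots,\chi_t$ independently and uniformly \emph{from $\calB$}. Define
\[ y(p):=\lexmin\bigcap_{j=1}^tK(\chi_j,p),\qquad Y:=\{y(p):p\in P\}. \]
The intersection contains $p$, so $y(p)$ exists. The map $y$ does not depend on $\chi_0$.

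\begin{claim}
\label{c:few}
We always have $|Y|\leq N:=(2erm)^d$.
\end{claim}

\begin{proof}
By Lemma~\ref{l:basis}, the point $y(p)$ is determined by $d$ indices $j\in[t]$ together with one piece of $W_{\chi_j}$ for each of them. Hence $|Y|\leq\binom tdm^d\leq(et/d)^dm^d=N$.
\end{proof}

Let $V$ be the number of points $p\in P$ with $y(p)\notin K(\chi_0,p)$. For fixed $p$, the sets $K(\chi_0,p),\dots,K(\chi_t,p)$ satisfy the hypothesis of Lemma~\ref{l:sampling}. Summing over $p$ gives
\begin{equation}
\label{eq:V}
\E V\leq\frac{dn}{t+1}\leq\frac n{2r}.
\end{equation}

We now bound $V$ from below. For an arbitrary coloring $\chi$, put
\[ Z(\chi):=\min_{g:Y\to[r]}\bigl|\{p\in P:\chi(p)=g(y(p))\}\bigr|. \]

\begin{claim}
\label{c:ZV}
We always have $Z(\chi_0)\leq V$.
\end{claim}

\begin{proof}
No point of $\R^d$ lies in pieces of $W_{\chi_0}$ of all $r$ colors. So for each $z\in Y$ we can choose a color $g(z)$ such that no piece of $W_{\chi_0}$ of that color contains $z$. If $\chi_0(p)=g(y(p))$, then $K(\chi_0,p)$ has color $g(y(p))$ and therefore misses $y(p)$. Thus $p$ is counted by $V$.
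\end{proof}

It remains to apply the random partition argument. Condition on $\chi_1,\dots,\chi_t$, which fixes $y$, $Y$ and the function $Z$. Suppose $\chi$ is uniform among \emph{all} colorings. For a fixed $g$, the count in the definition of $Z(\chi)$ is binomial with parameters $n$ and $1/r$. Put $\gamma:=1-1/e$. Summing over the at most $r^N$ maps $g$, we obtain
\[ \frac1{r^n}\sum_{\chi}e^{-Z(\chi)}\leq r^N\Bigl(1-\frac\gamma r\Bigr)^n\leq r^Ne^{-\gamma n/r}. \]
Keep only the terms with $\chi\in\calB$. Since $\chi_0$ is still uniform on $\calB$ under our conditioning, Jensen's inequality gives
\[ \beta\exp\bigl(-\E[Z(\chi_0)\mid\chi_1,\dots,\chi_t]\bigr)\leq r^Ne^{-\gamma n/r}. \]
Take logarithms and average over $\chi_1,\dots,\chi_t$. By Claim~\ref{c:ZV} and~\eqref{eq:V},
\begin{equation}
\label{eq:final}
\ln\beta\leq\E Z(\chi_0)-\frac{\gamma n}r+N\ln r\leq-\Bigl(\gamma-\frac12\Bigr)\frac nr+N\ln r.
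\end{equation}
Since $\gamma-1/2>1/8$, the theorem follows.
\end{proof}

\section{Many Parts and Unequal Covers}
\label{sec:many}

Index the pieces of a witness by the pairs $(i,j)$. Call a set of indices \emph{rainbow} if its colors are distinct. Let $R$ be the number of nonempty rainbow sets of size at most $d$.

\begin{theorem}
\label{thm:count}
Let $P\subset\R^d$ have $n$ points. A uniformly random coloring $\chi:P\to[r]$ is bad with probability at most
\[ \exp\bigl(-n/r+3d(d+1)R\ln(n+1)\bigr). \]
\end{theorem}

\begin{proposition}
\label{p:grid}
Let $r\geq8d$ and $s\geq2$, and put $q:=\lfloor r/(8d)\rfloor$. Then
\[ f_r(d,s)>\frac{q^{d+1}(s-1)^d}{\min\{r,\ d\log_2(rs)\}}. \]
\end{proposition}

\begin{proof}[Proof of Theorems~\ref{thm:many} and~\ref{thm:mixed}]
Theorem~\ref{thm:count} gives $f_r(d;s_1,\dots,s_r)=O_d(rR\log(rR))$. We have $R\leq m^d$, and also $R\leq2^rS$. This proves both upper bounds.

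The lower bound in Theorem~\ref{thm:mixed} is Proposition~\ref{p:product}. The lower bound in Theorem~\ref{thm:many} follows from Proposition~\ref{p:grid} when $r\geq8d$, and from Proposition~\ref{p:product} when $d\leq r<8d$.
\end{proof}

\subsection{Counting Witnesses}

The geometric input is the following lemma, which is proved in Section~\ref{sec:sep}.

\begin{lemma}[Separation lemma]
\label{l:sep}
Let $C$ be a nonempty polytope in $\R^d$, and let $(K_j)$ be a finite family of polytopes in $\R^d$. Let $\calJ$ be a nonempty family of index sets that is closed under taking subsets. Let $b$ be the number of members of $\calJ$ of size at most $d-1$, including the empty set. Then there is an intersection $\Pi\supset C$ of at most $3b$ open halfspaces such that, for all $J\in\calJ$,
\[ C\cap K_J=\emptyset\quad\Longrightarrow\quad\Pi\cap K_J=\emptyset. \]
\end{lemma}

\begin{lemma}
\label{l:list}
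For every $n$-point set $P\subset\R^d$ there is a list of at most $(n+1)^{3d(d+1)R}$ witnesses such that every witness on $P$ is contained, piece by piece, in a witness from the list.
\end{lemma}

\begin{proof}
Let $b_i\geq 1$ be the number of rainbow sets of size at most $d-1$ that do not use color $i$. Start with any witness, and enlarge its nonempty pieces one at a time.

To treat $C_{ij}$, apply Lemma~\ref{l:sep} with $C=C_{ij}$. Take the current pieces of the other colors as the family, and their rainbow index sets as $\calJ$. Replace $C_{ij}$ by $\conv(P\cap\Pi)$. The new piece contains the old one and lies in $\Pi$. So we still have a witness.

At the end, each piece of color $i$ is the convex hull of a subset cut out of $P$ by at most $3b_i$ open halfspaces. This is true of the empty pieces as well. Such a piece can be chosen in at most $(n+1)^{3(d+1)b_i}$ ways.

Finally, $b_i$ equals the number of rainbow sets of size at most $d$ that contain a given index $(i,j)$. Therefore $\sum_is_ib_i\leq dR$, and the bound follows.
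\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:count}]
Every bad coloring is covered by a witness from the list in Lemma~\ref{l:list}. For a fixed witness, each $p\in P$ lies outside some $U_i$. So this witness covers a random coloring with probability at most $(1-1/r)^n\leq e^{-n/r}$. Now take the union bound over the list.
\end{proof}

\subsection{A Curved Grid}

\begin{proof}[Proof of Proposition~\ref{p:grid}]
Put $M:=q(s-1)+1$ and $\varphi(u):=u+u^2/(2dM^2)$. For $a\in[M]^d$, define
\[ x(a):=(\varphi(a_1),\dots,\varphi(a_d)),\qquad\sigma(a):=a_1+\dots+a_d. \]
We call the $x(a)$ \emph{grid points}. They lie in the box $B:=[\varphi(1),\varphi(M)]^d$. A \emph{layer} consists of all grid points with a given value of $\sigma$. There are $dq(s-1)+1\leq dM$ layers, and each has at most $M^{d-1}$ points.

\begin{claim}
\label{c:layer}
The point $x(a)$ lies neither in $\conv\{x(b):\sigma(b)<\sigma(a)\}$ nor in $\conv\{x(b):\sigma(b)\geq\sigma(a),\ b\neq a\}$.
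\end{claim}

\begin{proof}
The coordinate sum of $x(b)$ lies between $\sigma(b)$ and $\sigma(b)+1/2$. This gives the first assertion.

For the second, note that $\Psi(z):=\sum_i\varphi^{-1}(z_i)$ is strictly concave on $B$, and that $\Psi(x(b))=\sigma(b)$. Hence $\Psi>\sigma(a)$ at every convex combination, with positive weights, of two or more distinct points $x(b)$ with $\sigma(b)\geq\sigma(a)$.
\end{proof}

\paragraph*{The point set} Define
\[ t:=\min\bigl\{dq+1,\ 1+\lfloor\log_2M^{d-1}\rfloor\bigr\},\qquad L:=\lceil q(s-1)/t\rceil. \]
Call the $L$ largest layers \emph{occupied}. Let the multiset $P$ consist of $dq$ copies of every grid point in an occupied layer. Then
\[ |P|\geq dq\cdot L\cdot\frac{M^d}{dM}\geq\frac{q^{d+1}(s-1)^d}t. \]
Since $t\leq\min\{r,d\log_2(rs)\}$, it is enough to show that every coloring of $P$ is bad. Fix a coloring. We construct $s$-convex covers $U_i$ with no common point.

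\paragraph*{Isolating the grid points}
For each coordinate $l\in[d]$, there are $M-1=q(s-1)$ open slabs $\{z:\varphi(u)<z_l<\varphi(u+1)\}$ with $u\in[M-1]$. Distribute these slabs among $q$ colors, $s-1$ to each, using different colors for different coordinates.

For each of these $dq$ colors, let $U_i$ be $B$ with its slabs removed. This set is $s$-convex and contains all of $P$. The intersection of these $dq$ sets is exactly the set of grid points.

\paragraph*{Assigning the other colors to layers}
At least $7dq$ colors remain. Say that a color is \emph{absent} at a grid point if no copy of that point has this color. We assign remaining colors to layers so that
\begin{itemize}
\item each color is assigned to at most $s-1$ layers, and
\item at each grid point, some color assigned to its layer is absent.
\end{itemize}
We proceed greedily, using one color for each unoccupied layer and at most $t$ colors for each occupied layer. Since $Lt\leq q(s-1)+dq$, the total number of assignments is at most
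\[ dq(s-1)+1+Lt\leq4dq(s-1). \]
So at any time at most $4dq$ colors are exhausted, and at least $3dq$ are available.

Any available color will do for an unoccupied layer. For an occupied layer there are two methods, and we use the one that attains the minimum in the definition of $t$.

The first method takes any $dq+1$ available colors. This works because a grid point carries at most $dq$ colors.

The second method uses the fact that, at each grid point, at least half of the available colors are absent. By averaging, some available color is absent at half or more of the grid points of the layer that have not yet been served. Repeating this choice serves the whole layer with at most $1+\lfloor\log_2M^{d-1}\rfloor$ colors.

\paragraph*{Excluding the grid points}
Suppose a remaining color $i$ is assigned to the layers with values $\lambda_1<\dots<\lambda_h$, where $0\leq h\leq s-1$. Split the points of color $i$ into $h+1$ groups, according to which of the intervals
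\[ (-\infty,\lambda_1),\ [\lambda_1,\lambda_2),\ \dots,\ [\lambda_h,\infty) \]
contains their value of $\sigma$. (If $h=0$ there is a single group.) Let $U_i$ be the union of the convex hulls of the groups.

Consider any grid point $x(a)$, and a color $i$ that is assigned to its layer and is absent at it. Each group of color $i$ is contained in one of the two convex hulls of Claim~\ref{c:layer}. Hence $x(a)\notin U_i$. No grid point survives, so $U_1\cap\dots\cap U_r=\emptyset$.
\end{proof}

\section{The Separation Lemma}
\label{sec:sep}

Helly's theorem alone gives one halfspace for each index set of size at most $d$. The content of Lemma~\ref{l:sep} is that $d$ can be lowered to $d-1$. The first step, passing to a maximal convex set that avoids the obstacles, is borrowed from the study of maximal lattice-free sets~\cite{Lov}.

\begin{proof}[Proof of Lemma~\ref{l:sep}]
Call $J\in\calJ$ an \emph{obstacle} if $K_J\neq\emptyset$ and $C\cap K_J=\emptyset$. An obstacle is a nonempty index set, so $K_J$ is a polytope. If there are no obstacles, take $\Pi=\R^d$.

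Otherwise, let $O$ be the union of the sets $K_J$ over all obstacles. A small open neighborhood of $C$ is convex and misses $O$. By Zorn's lemma, there is an inclusion-maximal open convex set $\Pi\supset C$ that misses $O$. It satisfies the required implication, and it remains to describe it with few halfspaces.

A \emph{separator} of an obstacle $J$ is an open halfspace that contains $\Pi$ and misses $K_J$. Every obstacle has a separator. If we choose any one separator for each obstacle, their intersection equals $\Pi$ by maximality. So $\Pi$ is the interior of a full-dimensional polyhedron $\overline\Pi$. Let $H_u=\{g_u>0\}$, for $u\in[F]$, be the open halfspaces defined by its facets. We shall prove that $F\leq3b$.

\begin{claim}
\label{c:block}
For each $u\in[F]$ there is an obstacle $J_u$ such that
\begin{enumerate}
\item[(a)] $H_u$ is the only separator of $J_u$;
\item[(b)] $\Pi\cap K_{J_u\setminus\{j\}}\neq\emptyset$ for every $j\in J_u$;
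\item[(c)] $|J_u|\leq d$.
\end{enumerate}
\end{claim}

\begin{proof}
Every representation of $\Pi$ as a finite intersection of open halfspaces includes $H_u$. So we cannot choose a separator other than $H_u$ for every obstacle. Hence some obstacle satisfies (a). Let $J_u$ be an inclusion-minimal one.

If (b) failed for some $j$, then $J_u\setminus\{j\}$ would be an obstacle. Each of its separators would be a separator of $J_u$, so it would satisfy (a), contrary to minimality.

By (b), the sets $\Pi$ and $K_j$, for $j\in J_u$, form a minimal family with empty intersection. Helly's theorem now gives (c).
\end{proof}

By (a), the obstacles $J_u$ are distinct. So at most $b$ facets have $|J_u|\leq d-1$. Call the other facets \emph{full}.

\begin{claim}
\label{c:contact}
For each full facet $u$ there are affine functions $h_j$, for $j\in J_u$, and a point $x_u\in\overline\Pi\cap K_{J_u}$ such that
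\begin{enumerate}
\item[(i)] $h_j\geq0$ on $K_j$, and $g_u+\sum_jh_j\equiv0$;
\item[(ii)] the $h_j$ form a basis of the space of affine functions vanishing at $x_u$;
\item[(iii)] $g_u(x_u)=0$, and $g_v(x_u)>0$ for all $v\neq u$.
\end{enumerate}
\end{claim}

\begin{proof}
Write $J=J_u$. The function $-g_u$ is nonnegative on the nonempty polytope $K_J$. By Farkas' lemma, it is a nonnegative constant plus a nonnegative combination of the affine functions that define the $K_j$. Grouping the terms by $j$, and adding the constant to any one group, gives (i).

We next show that the linear parts of the $h_j$ are independent. Suppose that $\sum_j\lambda_jh_j$ is a constant $c$, with $\lambda\neq0$. We can choose the sign of $\lambda$ so that $c\leq0$ and some $\lambda_j$ is negative. This is clear if $c=0$. Otherwise make $c<0$ and evaluate at a point of $K_J$. Scale $\lambda$ so that its least entry is $\lambda_{j_0}=-1$. Then
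\[ g_u+\sum_{j\neq j_0}(1+\lambda_j)h_j\equiv c\leq0. \]
But the left side is positive on $\Pi\cap K_{J\setminus\{j_0\}}$, which is nonempty by (b). This contradiction proves independence.

The compact set $K_J$ meets $\overline\Pi$. Otherwise the two could be strictly separated, and $J$ would have infinitely many separators. Let $x_u$ be a common point. The values of $g_u$ and of the $h_j$ at $x_u$ are nonnegative and sum to zero, so they all vanish. Since $|J|=d$, this gives (ii), and also the first part of (iii).

Finally, suppose that $g_v(x_u)=0$ for some $v\neq u$. By (ii), $g_v=\sum_j\mu_jh_j$ for some reals $\mu_j$. For small $\e>0$, the function
\[ g_u+\e g_v=-\sum_j(1-\e\mu_j)h_j \]
is positive on $\Pi$ and nonpositive on $K_J$. Since $g_v$ is not a multiple of $g_u$, this function defines a second separator of $J$, contradicting (a).
\end{proof}

By (iii), the points $x_u$ of the full facets are distinct. Fix a nonzero linear function $\ell$ that takes distinct values at them.

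\begin{claim}
\label{c:charge}
For each full facet $u$ there are a set $I\subset J_u$ of size $d-1$ and a sign $\delta\in\{-1,1\}$ such that $x_u$ minimizes $\delta\ell$ over $\overline\Pi\cap K_I$.
\end{claim}

\begin{proof}
By (ii), for either sign we can write
\[ \delta\bigl(\ell-\ell(x_u)\bigr)=\sum_j\alpha_jh_j, \]
where not all $\alpha_j$ are zero. Choose $\delta$ so that the least coefficient $\alpha_{j_0}$ is negative. By (i),
\[ \delta\bigl(\ell-\ell(x_u)\bigr)=-\alpha_{j_0}g_u+\sum_{j\neq j_0}(\alpha_j-\alpha_{j_0})h_j. \]
Take $I=J_u\setminus\{j_0\}$. The right side is nonnegative on $\overline\Pi\cap K_I$, and this set contains $x_u$.
\end{proof}

The pair $(I,\delta)$ determines the value $\ell(x_u)$, and hence determines $u$. Since $I\in\calJ$, there are at most $2b$ full facets. Altogether, $F\leq3b$.
\end{proof}

\section{Applications}
\label{sec:appln}

\subsection{Partitions with Tolerance}

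Sober\'on~\cite{Sob} used random colorings to find Tverberg partitions that survive the deletion of points. Our proof of Theorem~\ref{thm:random} gives the same robustness for unions of convex sets.

\begin{corollary}
Let $\tau\geq0$ be an integer, and let
\[ n>8r\bigl(\tau+(2er(m+1))^d\ln r\bigr). \]
Then every set of $n$ points in $\R^d$ has a coloring that stays good after any $\tau$ points are deleted.
\end{corollary}

\begin{proof}
Repeat the proof of Theorem~\ref{thm:random}, where now $\calB$ is the set of colorings that some witness covers at all but at most $\tau$ points. For an exceptional point $p$ of $\chi$, put $K(\chi,p):=\conv P$. Claim~\ref{c:few} then holds with $m+1$ in place of $m$, and Claim~\ref{c:ZV} becomes $Z(\chi_0)\leq V+\tau$. So~\eqref{eq:final} gives
\[ \ln\beta\leq\tau-\frac n{8r}+(2er(m+1))^d\ln r<0. \qedhere\]
\end{proof}

\subsection{Partitions with $k$-wise Intersections}

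By Theorem~\ref{thm:many}, for fixed $d,s\geq2$ it takes $r^{d+1+o(1)}$ points to force a point common to all $r$ covers. If only every $k$ covers have to meet, a nearly linear number of points is enough.

\begin{corollary}
Fix $d,k\geq2$. There is a constant $C$ such that, for all $r\geq k$ and $s\geq 1$, every set of at least $Crs^{\min\{k,d\}}\log(rs)$ points in $\R^d$ has an $r$-coloring with the following property. Whenever the classes are covered by $s$-convex sets, every $k$ of these sets have a common point.
\end{corollary}

\begin{proof}
For each set of $k$ colors, take the list from Lemma~\ref{l:list} with $k$ in place of $r$. Here $R\leq2^ks^{\min\{k,d\}}$. A witness from this list forbids one of the $k$ colors at every point. So it covers the corresponding $k$ classes of a random $r$-coloring with probability at most $e^{-n/r}$. The total failure probability is at most $\binom rk(n+1)^{3d(d+1)R}e^{-n/r}$, which is less than $1$ when $C$ is large enough.
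\end{proof}

\subsection{Simplifying Polytopes while Preserving the Nerve}

\begin{corollary}
For any nonempty polytopes $K_1,\dots,K_m\subset\R^d$, there are polytopes $K'_i\supset K_i$ with at most $3m^{d-1}+d+1$ facets each, such that $K'_J=\emptyset$ exactly when $K_J=\emptyset$.
\end{corollary}

\begin{proof}
Treat the polytopes one at a time. Apply Lemma~\ref{l:sep} to $K_i$ and the current versions of the others, with $\calJ$ consisting of all subsets of $[m]\setminus\{i\}$. Here $b\leq m^{d-1}$. Since $K_i$ is compact, each open halfspace of $\Pi$ contains a closed halfspace that contains $K_i$. Let $K_i'$ be the intersection of these closed halfspaces with a large simplex containing $K_i$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AS} N.~Alon and S.~Smorodinsky. Extended VC-dimension, and Radon and Tverberg type theorems for unions of convex sets. Preprint, 2025.

\bibitem{BK} I.~B\'ar\'any and G.~Kalai. Helly-type problems. \emph{Bull. Amer. Math. Soc.} 59 (2022), 471--502.

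\bibitem{Cla} K.~L.~Clarkson. Las Vegas algorithms for linear and integer programming when the dimension is small. \emph{J. ACM} 42 (1995), 488--499.

\bibitem{DP} K.~Dutta and K.~Pisula. Near-optimal centerpoints in polynomial time in the ambient dimension. arXiv:2611.24780, 2026. Preliminary version in SODA 2026.

\bibitem{GW} B.~G\"artner and E.~Welzl. A simple sampling lemma: analysis and applications in geometric optimization. \emph{Discrete Comput. Geom.} 25 (2001), 569--590.

\bibitem{GSX} G.~Ge, Y.~Shu and Z.~Xu. Tverberg's theorem for unions of convex sets: sharp bounds and colored extensions. arXiv:2607.12449, 2026.

\bibitem{Lov} L.~Lov\'asz. Geometry of numbers and integer programming. In \emph{Mathematical Programming: Recent Developments and Applications}, Kluwer, 1989, 177--201.

\bibitem{Mat} J.~Matou\v{s}ek. \emph{Lectures on Discrete Geometry}. Springer, 2002.

\bibitem{Sar} K.~S.~Sarkaria. Tverberg's theorem via number fields. \emph{Israel J. Math.} 79 (1992), 317--320.

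\bibitem{Sob} P.~Sober\'on. Robust Tverberg and colourful Carath\'eodory results via random choice. \emph{Combin. Probab. Comput.} 27 (2018), 427--440.

\bibitem{Tve} H.~Tverberg. A generalization of Radon's theorem. \emph{J. London Math. Soc.} 41 (1966), 123--128.

\end{thebibliography}

\appendix
\section*{Appendix}

We prove Proposition~\ref{p:product}. The points form a combinatorial grid, and the hulls of the coordinate slices through a point have only that point in common. Grids of this kind underlie the known power lower bounds (see~\cite{GSX} and the references there), and we claim no novelty for the idea.

\begin{lemma}
\label{l:touch}
Let $k\geq1$ and $A=[s_1]\times\dots\times[s_k]$. There are distinct points $x(a)\in\R^k$ and affine functions $h_{a,1},\dots,h_{a,k}$, for $a\in A$, such that
\begin{itemize}
\item $\sum_ih_{a,i}\equiv0$, and $h_{a,i}(x(a))=0$ for all $i$;
\item $h_{a,i}(x(b))>0$ whenever $b\neq a$ and $b_i=a_i$.
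\end{itemize}
\end{lemma}

\begin{proof}
For $k=1$, take $x(a)=a$ and $h_{a,1}\equiv0$.

Now let $k\geq2$, and suppose that $x$ and $h$ have been constructed for $k-1$. Fix a unit vector $w\in\R^{k-1}$ and a small $\e>0$. For an old index $a$ and $j\in[s_k]$, define the point
\[ X(a,j):=\bigl(jw+\e x(a),\ \ j^2+2j\e\langle w,x(a)\rangle-\e^2\|x(a)\|^2\bigr)\in\R^{k-1}\times\R. \]
These points are distinct when $\e$ is small. For $(u,z)\in\R^{k-1}\times\R$, write $v=u-jw$ and put
\[ G_{a,j}(u,z):=z-j^2-2j\langle w,v\rangle+2\e\langle x(a),v\rangle-\e^2\|x(a)\|^2. \]
Substitution gives
\[ G_{a,j}(X(b,j'))=\begin{cases}-\e^2\|x(a)-x(b)\|^2&\text{if }j'=j,\\ (j'-j)^2+O(\e)&\text{if }j'\neq j.\end{cases} \]
To the index $(a,j)$ we attach the functions
\[ H_k:=-G_{a,j},\qquad H_i:=\e^{3/2}h_{a,i}(v/\e)+\frac{G_{a,j}}{k-1}\quad(i<k). \]
They sum to zero and vanish at $X(a,j)$. Also, $H_k(X(b,j))>0$ for $b\neq a$.

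Finally, let $i<k$ and $b_i=a_i$. If $b\neq a$, then
\[ H_i(X(b,j))=\e^{3/2}h_{a,i}(x(b))-O(\e^2). \]
If $j'\neq j$, then
\[ H_i(X(b,j'))=\frac{(j'-j)^2}{k-1}+O(\e^{1/2}). \]
Both values are positive for small $\e$, which completes the induction.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:product}]
Let $P\subset\R^k\subset\R^d$ be the set of points in Lemma~\ref{l:touch}, and let $\chi$ be any coloring of $P$. For $i\leq k$, use the pieces
\[ C_{ij}:=\conv\{x(b):b_i=j,\ \chi(x(b))=i\},\qquad j\in[s_i]. \]
Cover every other color by $\conv P$.

Suppose that $z\in C_{1a_1}\cap\dots\cap C_{ka_k}$ for some $a\in A$. Then $h_{a,i}(z)\geq0$ for all $i\leq k$. Since $k\geq2$, some $i\leq k$ differs from $\chi(x(a))$. For this $i$, the point $x(a)$ is not among the points spanning $C_{ia_i}$, so $h_{a,i}(z)>0$. This contradicts $\sum_ih_{a,i}\equiv0$. Thus every coloring of the $s_1\cdots s_k$ points of $P$ is bad.
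\end{proof}

\end{document}
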